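\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathsf E}
\newcommand{\Pb}{\mathsf P}
\newcommand{\D}{\mathrm D}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathbf X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{\mathsf{Var}}

\title{\bf Tuning Parameter Free Testing of Many Restrictions in Non-stationary Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The self-normalized Wald test checks $d$ restrictions on the mean of a time series of length $n$ without estimating the long-run covariance matrix. Its theory is confined to fixed $d$, although its accuracy is known to deteriorate as $d$ increases. We determine how fast $d$ may grow. For nonlinear, non-Gaussian, weakly dependent series whose variance changes over time, the null distribution is asymptotically free of the dependence structure whenever $d\le n^{2/3-\gamma}$ for some $\gamma>0$. In the same range, the ordinary wild bootstrap provides correct critical values, although it reproduces neither the dependence nor the long-run covariance matrix. The resulting test is affine invariant, has no tuning parameter, and attains the minimax detection rate up to an arbitrarily small power of $n$. The exponent $2/3$ is optimal: beyond it, both approximations fail already for Gaussian moving averages of order one.
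\end{abstract}

\section{Main goals}

Many questions about time series amount to testing whether a vector of $d$ expectations takes a given value. Moment conditions, pricing errors and forecast comparisons are typical examples. The natural statistic is a quadratic form in the sample mean, weighted by the inverse of the \emph{long-run covariance matrix}. This nuisance parameter has $d(d+1)/2$ entries, and its estimation requires a bandwidth.

Kiefer, Vogelsang and Bunzel (2000) and Lobato (2001) removed the nuisance parameter by \emph{self-normalization}; see also Shao (2010) and the review by Shao (2015). Their statistic has become a standard tool, but its limit theory keeps $d$ fixed. Zhang and Shao (2024) document large size distortions of such tests when the dimension and the dependence are both moderate. To our knowledge, it has remained open how many restrictions the test can handle. If the variance changes over time, there is the further difficulty that the limit is not pivotal even for fixed $d$ (Demetrescu, Hanck and Kruse, 2016; Casini, 2024).

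The aim of this paper is to answer the question, allowing for heteroscedasticity. We show that the test can be calibrated \emph{without any tuning parameter} for all $d\le n^{2/3-\gamma}$, that it is then nearly rate optimal, and that the exponent $2/3$ cannot be raised. Neither independence across coordinates nor sparsity is required.

The available procedures for growing $d$ change the statistic or restrict the dependence. Zhang and Shao (2024) split the sample and project onto one direction. Wang and Shao (2020) self-normalize a trimmed $U$-statistic, under conditions that limit the cross-sectional dependence. Neither test is affine invariant. Chang, Chen and Chen (2015) and Zhang and Wu (2017) need a block length. Gupta and Seo (2023) test a growing number of regression restrictions when the errors are martingale differences. For independent data, Hotelling's statistic in growing dimension is studied by Li, Pan and Zhou (2026). Recent progress on self-normalization under non-stationarity, such as Heinrichs and Mies (2026), concerns changepoints rather than the number of restrictions.

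Our starting point is an idea that Pe\v{s}ta and Wendler (2018) used for univariate changepoint tests. The wild bootstrap of Wu (1986) copies the variance profile but produces a wrong scale, and a self-normalized statistic does not notice the scale. Related observations appear in Gon\c{c}alves and Vogelsang (2011), Zhao and Li (2013) and Demetrescu et al.\ (2016). Here the wrong scale is a whole $d\times d$ matrix, and it cancels exactly. The difficulty is that the continuous mapping theorem is no longer available. We write the statistic as an entry of the inverse of a large saddle point matrix and compare this entry with its Gaussian counterpart. The scheme of first proving an isotropic estimate and then a comparison theorem is borrowed from random matrix theory (Knowles and Yin, 2017).

Section~\ref{sec:model} introduces the model and the statistic. Section~\ref{sec:main} contains the assumptions, the bootstrap and the results. Two classes of models covered by the theory are described in Section~\ref{sec:appl}, and a conclusion follows. All proofs are collected in the appendix.

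\section{Stochastic model and methods}\label{sec:model}

\subsection{Location model}
We observe random vectors
\[
Y_t=\mu+\sigma(t/n)X_t\in\R^d,\qquad t=1,\dots,n,
\]
where $\{X_t\}$ is centered and stationary and $\sigma$ is an unknown deterministic function. The dimension $d$, the mean $\mu$ and the law of $\{X_t\}$ may depend on $n$. We test
\[
\mathcal H_0:\mu=0\qquad\text{versus}\qquad\mathcal H_1:\mu\ne0 .
\]
Any other hypothesized value is handled by subtracting it.

\subsection{Test statistic}
Let $\bar Y$ be the sample mean and $B_k=\sum_{t\le k}(Y_t-\bar Y)$. The \emph{self-normalized Wald statistic} is
\[
T_n=n\,\bar Y^\top V_n^{-1}\bar Y,\qquad V_n=\frac1{n^2}\sum_{k=1}^nB_kB_k^\top,
\]
with $T_n=\infty$ if $V_n$ is singular. It does not change if all observations are multiplied by the same invertible matrix. For fixed $d$ and constant $\sigma$, its null limit is the tabulated law of
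\[
\mathcal U_d=\mathcal W(1)^\top\Big(\int_0^1\mathcal B(s)\mathcal B(s)^\top ds\Big)^{-1}\mathcal W(1),
\]
where $\mathcal W$ is a standard Wiener process in $\R^d$ and $\mathcal B(s)=\mathcal W(s)-s\mathcal W(1)$.

\section{Main results}\label{sec:main}

\subsection{Assumptions}
We use the physical dependence measure of Wu (2005), applied to one-dimensional projections. Let $X_t=g_n(\zeta_t,\zeta_{t-1},\dots)$ with i.i.d.\ random elements $\zeta_j$. Let $X_t'$ be obtained by replacing $\zeta_0$ with an independent copy. Put $\Gamma(k)=\E X_kX_0^\top$ and $\Omega=\sum_{k\in\mathbb Z}\Gamma(k)$.

\medskip\noindent{\bf Assumption E.} {\it The matrix $\Omega$ is invertible. For every $p\ge2$, there are $C_p<\infty$ and $\rho_p<1$, not depending on $n$, such that
\[
\sup_{|a|=1}\big\|a^\top\Omega^{-1/2}(X_k-X_k')\big\|_p\le C_p\rho_p^k,\qquad k\ge0 .
\]}

This condition is affine invariant, so $\Omega$ can be arbitrarily ill-conditioned. The variance may change both gradually and abruptly.

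\medskip\noindent{\bf Assumption V.} {\it The function $\sigma$ has bounded variation on $[0,1]$ and $\inf\sigma>0$.}

\medskip\noindent{\bf Assumption D.} {\it $1\le d\le n^{2/3-\gamma}$ for some fixed $\gamma>0$.}

\subsection{Asymptotic distribution of the test statistic}
Let $T_n^\circ$ be the statistic computed from $\sigma(t/n)Z_t$, where the $Z_t$ are i.i.d.\ $\mathsf N(0,I_d)$. Its law depends only on $n$, $d$ and $\sigma$.

\begin{theorem}[Under the null]\label{thm:null}
Under Assumptions E, V, D and $\mathcal H_0$, there is $c=c(\gamma)>0$ such that
\[
\sup_x\big|\Pb(T_n\le x)-\Pb(T_n^\circ\le x)\big|=O(n^{-c}).
\]
\end{theorem}

For stationary series, the classical critical values therefore remain correct.

\begin{corollary}\label{cor:tab}
If, in addition, $\sigma$ is constant, then $\sup_x|\Pb(T_n\le x)-\Pb(\mathcal U_d\le x)|=O(n^{-c})$.
\end{corollary}

In general, the law of $T_n^\circ$ involves the nuisance function $\sigma$. Resampling spares us its estimation.

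\subsection{Wild bootstrap}
Let $\xi_1,\dots,\xi_n$ be i.i.d.\ multipliers independent of the data. We assume that they are symmetric, with variance one and finite moments of all orders. Standard normal variables and random signs both qualify.

\medskip\noindent{\bf Procedure.}
\begin{enumerate}
\item Generate the multipliers and put $Y_t^\star=\xi_t(Y_t-\bar Y)$.
\item Compute the statistic $T_n^\star$ from $Y_1^\star,\dots,Y_n^\star$.
\item By repetition, obtain the $(1-\alpha)$-quantile $c_\alpha^\star$ of the law of $T_n^\star$ under $\Pb^\star$, the conditional probability given the data.
\item Reject $\mathcal H_0$ if $T_n>c_\alpha^\star$.
\end{enumerate}

\begin{theorem}[Wild bootstrap validity]\label{thm:boot}
Under Assumptions E, V and D, and for any $\mu$,
\[
\sup_x\big|\Pb^\star(T_n^\star\le x)-\Pb(T_n^\circ\le x)\big|\xrightarrow{\ \Pb\ }0 .
\]
Consequently, $\Pb(T_n>c_\alpha^\star)\to\alpha$ under $\mathcal H_0$, for every $\alpha\in(0,1)$.
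\end{theorem}

The bootstrap sample is governed by $\Gamma(0)$, while the original sample is governed by $\Omega$. These matrices need not be proportional, and neither is estimated.

\begin{theorem}[Under the alternative]\label{thm:alt}
Under Assumptions E, V and D, suppose that $n\,\mu^\top\Omega^{-1}\mu\ge n^\beta\sqrt d$ for some $\beta>0$. Then $\Pb(T_n>c_\alpha^\star)\to1$.
\end{theorem}

Even for i.i.d.\ Gaussian data with known $\Omega$, no test has nontrivial power uniformly over alternatives with $n\mu^\top\Omega^{-1}\mu=o(\sqrt d)$; see Baraud (2002). Thus the detection rate is optimal up to the factor $n^\beta$.

\subsection{Optimality of the growth rate}
Informally, $T_n$ works with averages over stretches of length $n/d$. Dependence then causes a relative error of order $d/n$, whereas the relative spread of $T_n$ is of order $d^{-1/2}$. These quantities balance at $d=n^{2/3}$. The next theorem makes the resulting breakdown precise.

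\begin{theorem}[Sharpness]\label{thm:sharp}
Let $n^{2/3+\gamma}\le d\le n^{1-\gamma}$ for some $\gamma>0$. Let $T_n^\pm$ be the statistic computed from $Y_t^\pm=Z_t\pm\frac12Z_{t-1}$. Then
\[
\sup_x\big|\Pb(T_n^+\le x)-\Pb(T_n^-\le x)\big|\to1 .
\]
Moreover, for at least one of the two processes, $\sup_x|\Pb^\star(T_n^\star\le x)-\Pb(T_n\le x)|$ does not tend to zero in probability.
\end{theorem}

Both processes satisfy Assumptions E and V and $\mathcal H_0$, so the exponent in Assumption D cannot be increased.

\section{Practical applications}\label{sec:appl}

\subsection{Vector linear processes}
Let $X_t=\Psi\sum_{j\ge0}A_j\zeta_{t-j}$, where $\Psi$ is any invertible matrix, $\sum_jA_j=I_d$ and $\|A_j\|\le C\rho^j$ with $\rho<1$. Suppose that the innovations are centered, have identity covariance, and satisfy $\sup_{|a|=1}\|a^\top\zeta_0\|_p\le C_p$ for every $p$. Then $\Omega=\Psi\Psi^\top$ and Assumption E holds. The matrices $A_j$ need not commute, and the coordinates of $\zeta_0$ need not be independent.

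\subsection{Many instruments}
Consider a structural equation with error $\sigma(t/n)v_t$ and $d$ instruments $z_t$ following a process of the previous type. Suppose that $\{v_t\}$ is independent of $\{z_t\}$, satisfies Assumption E, and has spectral density bounded away from zero. By H\"older's inequality, $X_t=v_tz_t$ satisfies Assumption E. Applying the procedure to the products of instruments and residuals at a hypothesized parameter value gives a test of Anderson--Rubin type with up to $n^{2/3-\gamma}$ instruments. The common factor $v_t$ prevents $|X_t|^2$ from concentrating, which our assumptions permit.

\section{Conclusions}
Self-normalization combined with the wild bootstrap gives a valid and nearly rate optimal test of up to $n^{2/3-\gamma}$ restrictions, and the exponent is exact. The limits of the result are as follows. We assume all moments, geometric decay of dependence, and a volatility function common to all coordinates. The boundary case $d=n^{2/3+o(1)}$ is not decided. Theorem~\ref{thm:sharp} concerns this statistic and does not exclude that another one works for larger $d$. The results are asymptotic, and we report no simulations.

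\appendix
\section{Appendix}

\subsection{Notation and tools}
Throughout, $1\le d\le n^{1-\gamma}$; Assumption D is used only where stated. Put $\sigma_t=\sigma(t/n)$ and
\[
\ell=\frac nd,\qquad m=\lceil\log^2n\rceil,\qquad \delta=d^{-1/2}+\ell^{-1/2},\qquad \omega=\sqrt{\frac d\ell}\,\delta=\sqrt{\frac dn}+\frac{d^{3/2}}n .
\]
An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-C})$ for every $C$. Following Erd\H{o}s, Knowles and Yau (2013), we write $U\prec U'$, or $U=O_\prec(U')$, if $|U|\le n^\eps U'$ w.o.p.\ for every $\eps>0$. Such bounds are uniform in all indices and in the arrays considered. Powers of $m$ are $\prec1$. All variables below have $L^p$ norms bounded by powers of $n$, so bounds of this type pass to moments and back.

A random vector $h\in\R^k$ is \emph{regular} if $\sup_{|a|=1}\|a^\top h\|_p\prec1$ for every $p$. Then $|h|\prec\sqrt k$, and $b^\top h\prec|b|$ whenever $b$ is independent of $h$. We use three known inequalities.

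\medskip\noindent(T1) \emph{Matrix Bernstein inequality} (Tropp, 2012, Theorem 1.6, applied after truncation). Consider at most $n$ independent centered matrices $A_i$ with at most $n$ rows and columns. If $\|A_i\|\prec b$ and both $\|\sum\E A_iA_i^\top\|$ and $\|\sum\E A_i^\top A_i\|$ are at most $v$, then $\|\sum A_i\|\prec\sqrt v+b$.

If the columns of a $k\times n$ matrix $\X$ are centered, regular and $m$-dependent, then (T1) on residue classes of columns gives, for deterministic $B$,
\begin{equation}\label{eq:XB}
\|\X B\|\prec\sqrt k\,\|B\|+\|B\|_{\mathrm{HS}} .
\end{equation}

\noindent(T2) Let $U$ be a function of independent variables, and let $U_j$ not depend on the $j$th of them. For $p\ge2$,
\[
\|U-\E U\|_p\le C_p\Big\|\Big(\sum_j(U-U_j)^2\Big)^{1/2}\Big\|_p .
\]
This follows from the inequalities of Burkholder (1973) and Stein (1970), because the martingale differences of $U$ are $(\E_j-\E_{j-1})(U-U_j)$.

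\medskip\noindent(T3) For a polynomial $p$ of degree two in a Gaussian vector, $\Pb(|p|\le h)\le C(h/\|p\|_2)^{1/2}$ (Carbery and Wright, 2001).

\paragraph{Admissible arrays.}
An array $x=(x_1,\dots,x_n)$ in $\R^d$ is \emph{admissible} if:
\begin{itemize}
\item each $x_t$ is centered, regular, and a function of $\zeta_{t-m+1},\dots,\zeta_t$, for some independent random elements $\zeta_j$;
\item the matrices $\Xi_{st}=\E x_sx_t^\top-1_{\{s=t\}}\sigma_t^2I$ satisfy $\sum_s\|\sum_t\Xi_{st}\|\prec1$.
\end{itemize}
Note that $\Xi_{ts}=\Xi_{st}^\top$, $\|\Xi_{st}\|\prec1$, and $\Xi_{st}=0$ for $|s-t|\ge m$. The Gaussian array $x_t^\circ=\sigma_tZ_t$ is admissible. So is $x^\theta=x\cos\theta+x^\circ\sin\theta$, where $x^\circ$ is independent of $x$. Multiplying $O(m)$ columns by constants in $[0,1]$ preserves admissibility.

\paragraph{Linearization.}
Let $\X$ be the matrix with columns $x_t$ and put $W=\X/\sqrt d$. Let $(\nabla v)_t=v_{t+1}-v_t$ for $t<n$, and $\Delta=\nabla^\top\nabla$. The eigenvalues of $\Delta$ are $4\sin^2(\pi j/2n)$, $0\le j<n$. Its orthonormal cosine eigenvectors $o_j$ have entries bounded by $\sqrt{2/n}$, and $o_0=\iota:=n^{-1/2}(1,\dots,1)^\top$.

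For the statistic $T$ of the array, the normalizing matrix is $V=n^{-2}\X\Delta^+\X^\top$. Therefore
\[
T/d^2=w^\top M^{-1}w,\qquad w=W\iota,\qquad M=W(\ell^2\Delta)^+W^\top=dV .
\]
Put $A=\ell^2\Delta+\iota\iota^\top$, $\eta=n^{-3}$, and
\[
\G=\begin{pmatrix}A&W^\top\\W&-\eta I\end{pmatrix}^{-1}=\begin{pmatrix}G&Q^\top\\Q&-R\end{pmatrix}.
\]
Block inversion gives
\[
R=(\eta I+M+ww^\top)^{-1},\qquad Q=RWA^{-1},\qquad G=A^{-1}-A^{-1}W^\top RWA^{-1}\ge0 .
\]
In particular, $\G$ is a smooth function of the array, with derivatives bounded polynomially in $n$ and $\|W\|$.

We regard $\R^n$ and $\R^d$ as subspaces of $\R^{n+d}$, and $e_t$ denotes the $t$th unit vector of $\R^n$. Write $\G\iota=(q,u)$, $R_0=(\eta I+M)^{-1}$ and $\tau=w^\top R_0w$. Then $R_0\ge R$ and
\begin{equation}\label{eq:phi}
\varphi:=\iota^\top\G\iota=1-w^\top u=\frac1{1+\tau},\qquad u=Rw=\frac{R_0w}{1+\tau}.
\end{equation}
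Finally, let $N=I+\ell^2\Delta$. For $y=(v,a)\in\R^{n+d}$, put $\|y\|_N^2=v^\top Nv+|a|^2$, and let $\|\cdot\|_*$ be the dual norm. Since $4\ell^2\sin^2(\pi j/2n)\ge4j^2/d^2$, we have
\begin{equation}\label{eq:N}
\tr N^{-1}\le Cd,\quad\|e_t\|_*^2\le\frac C\ell,\quad\|e_s-e_t\|_*\le\frac{|s-t|^{1/2}}\ell,\quad\frac N{1+d^2}\le A\le N .
\end{equation}

\subsection{Auxiliary lemmas and propositions}

\begin{lemma}\label{lem:apriori}
For an admissible array, the following hold.
\begin{enumerate}
\item[(a)] $\|\G z\|_N\prec\|z\|_*$, simultaneously for all $z$.
\item[(b)] $\|WN^{-1/2}\|\prec1$ and $\|M^{-1}\|\prec1$. Hence $|w|\prec1$, $\tau\prec1$, $\|R^{-1}\|\prec d^2$, and $T/d^2-\tau\prec\eta$.
\item[(c)] At least $d/2$ eigenvalues of $R^{-1}$ are $\prec1$.
\end{enumerate}
Parts (a) and (b) persist for $W+W'$, if $W'$ is any random matrix with $\|W'N^{-1/2}\|\prec n^{-\gamma/2}$.
\end{lemma}

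\begin{proof}
The bound on $WN^{-1/2}$ follows from \eqref{eq:XB} and \eqref{eq:N}. For $|\psi|\le1$, the vector $\X\psi$ is regular. Writing $\psi_t=\psi_s+(\psi_t-\psi_s)$ gives
\begin{equation}\label{eq:cov}
\Big\|\Var(\X\psi)-\sum_t\psi_t^2\sigma_t^2\,I\Big\|\prec\max_t\psi_t^2+|\nabla\psi| .
\end{equation}
Fix a small $\eps>0$. We prove two inequalities, each holding simultaneously for all vectors:
\begin{align}
|a|&\prec\max\{a^\top Wv:\ v\perp\iota,\ \|v\|_N=1\},&&a\in\R^d,\label{eq:infsup}\\
\|v\|_N^2&\prec v^\top Av+|Wv|^2,&&v\in\R^n.\label{eq:coerc}
\end{align}

\emph{Proof of \eqref{eq:infsup}.} Take $K=\lceil dn^\eps\rceil$ intervals of length $L\asymp n/K$, separated by gaps of length $m$. Let $\psi_b$ be one full period of a sine on the $b$th interval, with $|\psi_b|=1$. The vectors $U_b=\X\psi_b$ are independent, and \eqref{eq:cov} gives $\Var U_b\ge cI$. By (T1),
\[
\Big\|\sum_b(U_bU_b^\top-\E U_bU_b^\top)\Big\|\prec\sqrt{Kd}+d .
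\]
Thus $\sum_bU_bU_b^\top\ge cKI/2$ w.o.p. The vector $v=\sum_b(a^\top U_b)\psi_b$ is orthogonal to $\iota$, and
\[
\|v\|_N^2\le Cn^{2\eps}\sum_b(a^\top U_b)^2,\qquad a^\top Wv=d^{-1/2}\sum_b(a^\top U_b)^2 .
\]
As $\eps$ is arbitrary, \eqref{eq:infsup} follows.

\emph{Proof of \eqref{eq:coerc}.} If $d\le n^{2\eps}$, then $N\le2n^{4\eps}A$ by \eqref{eq:N}. Otherwise, partition $\{1,\dots,n\}$ into $K=\lceil dn^{-\eps}\rceil$ intervals of lengths $L_b\asymp L=n/K$. Let $\Pi$ be the orthogonal projection onto vectors constant on each interval. Then $v-\Pi v=B\nabla v$, where the block of $B$ belonging to the $b$th interval has singular values at most $L_b/j$, $j\ge1$. Hence $\|B\|\le CL$ and $\|B\|_{\mathrm{HS}}\le CL\sqrt K$. By \eqref{eq:XB},
\begin{equation}\label{eq:high}
|v-\Pi v|+|W(v-\Pi v)|\prec L|\nabla v|\le Cn^\eps\ell|\nabla v| .
\end{equation}

Let $U_b$ now be $L_b^{-1/2}$ times the sum of the $x_t$ over the $b$th interval, with its first $m$ terms omitted. The matrix $U=(U_1,\dots,U_K)$ has independent regular columns. By \eqref{eq:XB}, the omitted terms form a matrix of norm $\prec\sqrt{d/L}$.

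We show that $U^\top U\ge cdI$ w.o.p. By \eqref{eq:cov}, $\E|U_b|^2\ge cd$. Deleting the summands that depend on a given $\zeta_j$ changes $|U_b|^2$ by $O_\prec(\sqrt{d/L}+d/L)$. Here the first term comes from their products with distant summands, which are independent of them, and the second from nearby summands. So (T2) gives $|U_b|^2-\E|U_b|^2\prec\sqrt d+d/\sqrt L$.

For the off-diagonal part we decouple, as in Vershynin (2012). It equals four times the average, over subsets $J\subset\{1,\dots,K\}$, of the block $U_J^\top U_{J^c}$ padded with zeros. Given $U_{J^c}$, this block has independent centered rows, which are regular after division by $\|U_{J^c}\|$. Two applications of \eqref{eq:XB} give
\[
\|U_J^\top U_{J^c}\|\prec\sqrt K\,\|U_{J^c}\|\prec\sqrt{Kd}\le Cdn^{-\eps/2},
\]
and Jensen's inequality transfers the bound to the average. Consequently $|W\Pi v|\ge c|\Pi v|$ for all $v$, w.o.p. Together with \eqref{eq:high}, this proves \eqref{eq:coerc}.

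Both \eqref{eq:infsup} and \eqref{eq:coerc} survive the addition of $W'$, so it suffices to derive (a) and (b) from them. We use the standard saddle point argument of Brezzi (1974). Let $y=(v,a)=\G z$ with $z=(z_1,z_2)$, that is,
\[
Av+W^\top a=z_1,\qquad Wv-\eta a=z_2 .
\]
The first equation, \eqref{eq:infsup} and $A\le N$ give $|a|\prec\|z\|_*+\|v\|_N$. Moreover,
\[
v^\top Av+\eta|a|^2=z_1^\top v-z_2^\top a\le\|z\|_*\|y\|_N,\qquad|Wv|^2\le2|z_2|^2+2\eta^2|a|^2 .
\]
By \eqref{eq:coerc}, $\|y\|_N^2\prec\|z\|_*^2+\|z\|_*\|y\|_N$, which is (a). Since
\[
a^\top Ma=\sup_{v\perp\iota}\frac{(a^\top Wv)^2}{\ell^2|\nabla v|^2},
\]
\eqref{eq:infsup} also gives $\|M^{-1}\|\prec1$. The rest of (b) follows from \eqref{eq:N} and $R^{-1}=\eta I+WA^{-1}W^\top$.

For (c), note that $A\ge cN$ on the span of the $o_j$ with $j\ge\lfloor d/2\rfloor$. If $a$ is orthogonal to $Wo_j$ for all $j<\lfloor d/2\rfloor$, then
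\[
a^\top R^{-1}a\le\eta|a|^2+C|N^{-1/2}W^\top a|^2\prec|a|^2 .
\]
These $a$ form a space of dimension at least $d/2$.
\end{proof}

Fix a time $t$. A \emph{modification at $t$} multiplies the columns $x_s$, $|s-t|\le3m$, by constants in $[0,1]$. A regular vector is \emph{local} if it depends only on the $\zeta_j$ with $|j-t|\le4m$ and on variables independent of all $\zeta_j$. A \emph{local direction} is an array with a local vector in one column $s$, $|s-t|\le3m$, and zeros elsewhere. Derivatives $\D^k$ are taken with respect to the array.

For deterministic $z$ with $\|z\|_*\le1$, put $\varphi_z=z^\top\G z$ and
\[
r_t=n^{-1/2}+\max_{|s-t|\le5m}|e_s^\top\G z| ,
\]
where $\G$ belongs to the unmodified array. By Lemma~\ref{lem:apriori} and \eqref{eq:N},
\begin{equation}\label{eq:r}
r_t\prec\ell^{-1/2},\qquad\sum_tr_t^2\prec1 .
\end{equation}

\begin{lemma}\label{lem:local}
At any modification at $t$ of an admissible array, and in local directions,
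\[
\D\varphi_z\prec r_td^{-1/2}+r_t^2,\qquad\D^k\varphi_z\prec r_t^2\ell^{1-k/2}\quad(k=2,3,4).
\]
Moreover, $\varphi_z-\E\varphi_z\prec\delta$.
\end{lemma}

\begin{proof}
Write $\hat h=h/\sqrt d$ for $h\in\R^d$. Adding $h$ to column $s$ adds $e_s\hat h^\top+\hat he_s^\top$ to $\G^{-1}$. Let $\tilde\G$ belong to the modified array $\tilde x$, and put $y=\G z$, $\tilde y=\tilde\G z$. Let $\G^0$ belong to the array in which all columns with $|s-t|\le5m$ are zero. This matrix is independent of every local vector $h$. The resolvent identity gives
\[
\hat h^\top\tilde y=\hat h^\top\G^0z-\sum_{|s-t|\le5m}\Big\{(\hat h^\top\G^0\hat{\tilde x}_s)\,\tilde y_s+(\hat h^\top\G^0e_s)(\hat{\tilde x}_s^\top\tilde y)\Big\}.
\]
By independence, $\hat h^\top\G^0z\prec d^{-1/2}$ and $\hat h^\top\G^0e_s\prec n^{-1/2}$. Lemma~\ref{lem:apriori} gives $\hat h^\top\G^0\hat{\tilde x}_s\prec1$ and $\hat{\tilde x}_s^\top\tilde y\prec1$. Hence
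\[
\hat h^\top\tilde y\prec d^{-1/2}+\max_{|s-t|\le5m}|\tilde y_s| .
\]
In particular, $\hat x_b^\top y\prec d^{-1/2}+r_t$ for $|b-t|\le3m$. The resolvent identity between $\G$ and $\tilde\G$ now yields
\[
\tilde y_s-y_s\prec\ell^{-1}(d^{-1/2}+r_t)+\ell^{-1/2}r_t\prec r_t .
\]
We have shown that
\begin{equation}\label{eq:ends}
\tilde y_s\prec r_t\quad(|s-t|\le5m),\qquad\hat h^\top\tilde y\prec d^{-1/2}+r_t .
\end{equation}
Since $\D\varphi_z=-2\tilde y_s\,\hat h^\top\tilde y$, the first bound follows.

The $k$th derivative is a signed sum of a bounded number of products
\begin{equation}\label{eq:chain}
(\tilde y^\top a_1)(b_1^\top\tilde\G a_2)\cdots(b_{k-1}^\top\tilde\G a_k)(b_k^\top\tilde y),\qquad\{a_i,b_i\}=\{\ell^{1/4}e_{s_i},\ \ell^{-1/4}\hat h_i\}.
\end{equation}
All $a_i$ and $b_i$ have dual norm $\prec\ell^{-1/4}$, so each inner factor is $\prec\ell^{-1/2}$. Each outer factor is $\prec\ell^{1/4}r_t$, by \eqref{eq:ends} and $d^{-1/2}\le\ell^{1/2}r_t$. This proves the second bound.

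Deleting the columns that depend on $\zeta_j$ is a modification at $t=\max(j,1)$. It changes $\varphi_z$ by $O_\prec(r_td^{-1/2}+r_t^2)$. Now (T2) and \eqref{eq:r} give the last claim.
\end{proof}

For a smooth function $F$ of the array, write
\[
\Xi\cdot\D^2F=\sum_{s,t}\sum_{a,b}(\Xi_{st})_{ab}\,\frac{\partial^2F}{\partial x_{s,a}\,\partial x_{t,b}},
\]
and define $\Xi\cdot(\D F\otimes\D F)$ analogously. The next lemma uses nested neighborhoods, as in Stein's method under local dependence (Chen and Shao, 2004).

\begin{lemma}\label{lem:interp}
Let $x$ be admissible and let $F$ be smooth, with polynomially bounded derivatives up to order four. Then
\[
\frac{d}{d\theta}\E F(x^\theta)=-\sin\theta\cos\theta\;\E[\Xi\cdot\D^2F(x^\theta)]+\sum_t(\mathcal R_{3,t}+\mathcal R_{4,t}).
\]
Here $\mathcal R_{k,t}$ is a combination, with bounded coefficients, of $O(m^3)$ averages of terms $\E\,\D^kF(\tilde x)[H_1,\dots,H_k]$, where $\tilde x$ is a modification of $x^\theta$ at $t$ and the $H_i$ are local directions. For $k=3$, the triple $(H_1,H_2,H_3)$ is independent of $\tilde x$. Furthermore, at $x^\theta$,
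\begin{equation}\label{eq:second}
\Xi\cdot\D^2\varphi_z\prec\ell^{-1}+n^{-1/2},\qquad\Xi\cdot(\D\varphi_z\otimes\D\varphi_z)\prec n^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $H$ be the direction with $-x_t\sin\theta+x_t^\circ\cos\theta$ in column $t$. The derivative is the sum over $t$ of $\E\,\D F(x^\theta)[H]$. Let $J_k$ be the part of $x^\theta$ in the columns $|s-t|<km$, and put $x^{[k]}=x^\theta-J_k$. Then $H$ is centered and independent of $x^{[1]}$. The pair $(H,J_1)$ is independent of $x^{[2]}$, and $(H,J_2)$ is independent of $x^{[3]}$.

Let $(H',J_1')$ be an independent copy of $(H,J_1)$. Write $\simeq$ for equality up to terms of type $\mathcal R_{4,t}$. Taylor's formula with integral remainder gives
\begin{align*}
\E\,\D F(x^\theta)[H]&\simeq\E\,\D^2F(x^{[1]})[H,J_1]+\tfrac12\E\,\D^3F(x^{[3]})[H,J_1,J_1],\\
\E\,\D^2F(x^{[1]})[H,J_1]&\simeq\E\,\D^2F(x^{[2]})[H',J_1']+\E\,\D^3F(x^{[3]})[H,J_1,J_2-J_1],\\
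\E\,\D^2F(x^{[2]})[H',J_1']&\simeq\E\,\D^2F(x^\theta)[H',J_1']-\E\,\D^3F(x^{[3]})[H',J_1',J_2].
\end{align*}
The covariance between column $t$ of $H$ and $x_s^\theta$ is $-\sin\theta\cos\theta\,\Xi_{ts}$. This proves the expansion.

Write $\G z=(v,a)$. Direct differentiation gives
\begin{equation}\label{eq:hess}
\tfrac12\,\Xi\cdot\D^2\varphi_z=\frac1d\sum_{s,t}\Big\{G_{st}\,a^\top\Xi_{st}a+2v_s(Qe_t)^\top\Xi_{st}a-v_sv_t\tr(R\,\Xi_{st})\Big\}.
\end{equation}
We treat the three sums using Lemma~\ref{lem:apriori}, \eqref{eq:N} and $\sum_s\|\sum_t\Xi_{st}\|\prec1$. Only pairs with $|s-t|<m$ contribute.

In the first sum, write
\[
G_{st}=\tfrac12(G_{ss}+G_{tt})-\tfrac12(e_s-e_t)^\top G(e_s-e_t).
\]
Its contribution is then $\prec d^{-1}(\ell^{-1}+n\ell^{-2})\prec\ell^{-1}$.

In the second sum, replace $Qe_t$ by $Qe_s$, using $|Q(e_t-e_s)|\prec\ell^{-1}$ and $\sum_s|v_s|\prec\sqrt n$. Its contribution is $\prec d^{-1}(\ell^{-1}+\sqrt n\,\ell^{-1})\prec n^{-1/2}$.

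In the third sum, replace $v_t$ by $v_s$. Its contribution is $\prec\max_sv_s^2+|v|\,|\nabla v|\prec\ell^{-1}$.

The same replacement shows that
\[
\Xi\cdot(\D\varphi_z\otimes\D\varphi_z)=\frac4d\sum_{s,t}v_sv_t\,a^\top\Xi_{st}a\prec\frac1{d\ell}=\frac1n.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:iso}
There is a number $\varsigma>0$, depending only on $n$, $d$ and $\sigma$, with $\varsigma+\varsigma^{-1}\prec1$, such that for every admissible array and all deterministic unit vectors $a,b\in\R^d$,
\[
a^\top Rb-\varsigma\,a^\top b\prec\delta,\qquad a^\top u\prec\delta,\qquad q_t\prec\ell^{-1/2}\delta .
\]
If $\sigma\equiv1$, then also $\varphi-(1+\varsigma)^{-1}\prec\delta$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:interp} to $F=\varphi_z$. By Lemma~\ref{lem:local}, \eqref{eq:r} and \eqref{eq:second}, we get $\E\varphi_z(x)-\E\varphi_z(x^\circ)\prec\ell^{-1/2}$. Combining this with the concentration in Lemma~\ref{lem:local} and polarizing, we obtain
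\begin{equation}\label{eq:iso}
z^\top\big(\G-\E\G(x^\circ)\big)z'\prec\delta\,\|z\|_*\|z'\|_*
\end{equation}
for deterministic $z,z'$. It remains to study the expectation for the Gaussian array.

Rotation invariance gives $\E Q=0$ and $\E R=\varsigma I$. Lemma~\ref{lem:apriori}(a) and (c) give $\varsigma+\varsigma^{-1}\prec1$. This proves the first two bounds.

Put $S=\operatorname{diag}(\sigma_t^2)$. Gaussian integration by parts yields
\[
\E W^\top u=d^{-1}S\,\E[q\tr R-Q^\top u].
\]
Insert this into $Aq+W^\top u=\iota$, and use $d^{-1}\tr R-\varsigma\prec\delta$. We get
\begin{equation}\label{eq:meanq}
(\ell^2\Delta+\varsigma S)\,\E q=(1-\E\varphi)\iota+\epsilon,\qquad|\epsilon|\prec\delta .
\end{equation}
By the discrete maximum principle, $(\ell^2\Delta+\varsigma S)^{-1}$ has nonnegative entries, with row sums at most $(\varsigma\min_t\sigma_t^2)^{-1}$. Also $(\ell^2\Delta+\varsigma S)^{-1}\le C(1+\varsigma^{-1})N^{-1}$. Hence
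\[
\E q_t\prec n^{-1/2}+\|e_t\|_*\delta\prec\ell^{-1/2}\delta .
\]
Together with \eqref{eq:iso} for $z=e_t$ and $z'=\iota$, this gives the third bound. If $\sigma\equiv1$, multiplying \eqref{eq:meanq} by $\iota^\top$ gives $\varsigma\E\varphi=1-\E\varphi+O_\prec(\delta)$, and the last claim follows from \eqref{eq:iso}.
\end{proof}

\begin{proposition}\label{prop:compare}
Suppose that Assumption D holds. Let $\kappa>0$, $\lambda=n^\kappa\sqrt d$ and $F=f(\lambda(\varphi-y))$, where $f$ is a fixed smooth function with bounded derivatives. For every admissible array, uniformly in $y\in\R$,
\[
\E F(x)-\E F(x^\circ)\prec n^{4\kappa}\omega .
\]
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:interp} with $z=\iota$. By \eqref{eq:second}, the second order term is $\prec n^{2\kappa}\omega$. Proposition~\ref{prop:iso} gives $r_t\prec\omega/\sqrt d$, and $\omega\le2$. Lemma~\ref{lem:local} therefore yields
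\begin{equation}\label{eq:der}
\sqrt d\,\D\varphi\prec r_t,\qquad\sqrt d\,\D^2\varphi\prec\omega r_t,\qquad\sqrt d\,\D^3\varphi\prec\omega r_t,\qquad\sqrt d\,\D^4\varphi\prec\omega r_t^2 .
\end{equation}
By the chain rule, all terms of $\D^3F$ and $\D^4F$ are $\prec n^{4\kappa}\omega r_t^2$, except for $f'\lambda\D^3\varphi$. By \eqref{eq:r}, their sum over $t$ is $\prec n^{4\kappa}\omega$.

In the remaining term, the vectors $h_1,h_2,h_3$ of the three directions are independent of $\tilde x$. We drop the tildes and consider the products \eqref{eq:chain} with $k=3$.

Suppose first that an inner factor pairs some $e_s$ with some $\hat h_i$. By independence, this factor is $\prec\ell^{-1/2}d^{-1/2}$. The product is then $\prec r_t^2\ell^{-1/2}d^{-1/2}$, and such products contribute $O_\prec(n^\kappa\ell^{-1/2})$ in total.

Every other product equals, up to sign and relabeling,
\[
d^{-1/2}\,q_{s_1}G_{s_2s_3}\,\frac{h_1^\top Rh_2}d\,h_3^\top u .
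\]
We have $h_3^\top u\prec1$ by independence. Proposition~\ref{prop:iso}, applied to $\tilde x$ conditionally on the $h_i$, gives $h_1^\top(R-\varsigma I)h_2/d\prec\delta$. After replacing $R$ by $\varsigma I$, we integrate over the $h_i$ first. This leaves $\varsigma\,b^\top u$, where
\[
b=\E\big[h_3\,h_1^\top h_2\big]/d
\]
is deterministic and $|b|\prec1$. By Proposition~\ref{prop:iso} again, $b^\top u\prec\delta$. Since $G_{s_2s_3}\prec\ell^{-1}$, the total contribution of these products is
\[
\prec n^\kappa\,\frac\delta\ell\sum_t\E r_t\prec n^\kappa\,\frac{\delta\sqrt n}\ell=n^\kappa\omega .
\]
Integration over $\theta\in[0,\pi/2]$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:anti}
Let $\varphi^\circ=\varphi(x^\circ)$. Then $\Var\varphi^\circ\prec d^{-1}$, and
\[
\sup_y\Pb(|\varphi^\circ-y|\le h)\prec(h\sqrt d)^{1/2}\qquad\text{for }h\ge n^{-1}.
\]
The law of $T_n^\circ$ is continuous.
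\end{lemma}

\begin{proof}
The gradient of $\varphi$ with respect to $\X$ is $-2uq^\top/\sqrt d$. The variance bound thus follows from the Gaussian Poincar\'e inequality.

The mean of the $x_t^\circ$ with weights proportional to $\sigma_t^{-2}$ is independent of the differences $x_s^\circ-x_t^\circ$, and $M$ is a function of these differences. Conditionally on them, $w$ is therefore Gaussian with covariance $s^2I/d$, where $s^2=n/\sum_t\sigma_t^{-2}\asymp1$. This gives the continuity.

The conditional variance of $\tau=w^\top R_0w$ is at least $2s^4\tr R_0^2/d^2$. By Lemma~\ref{lem:apriori}(c) and $R_0\ge R$, it exceeds $n^{-\eps}/d$ w.o.p. Now apply (T3) conditionally, and use $\varphi=1/(1+\tau)$ with $\tau\prec1$.
\end{proof}

The last lemma removes the centering from the bootstrap sample.

\begin{lemma}\label{lem:center}
Let the $x_t$ be centered regular functions of $\zeta_{t-m+1},\dots,\zeta_t$, with sample mean $\bar x$. Suppose that the array $(\xi_tx_t)$ is admissible. Let $\varphi^\xi$ and $\varphi^\star$ be computed from $(\xi_tx_t)$ and $(\xi_t(x_t-\bar x))$, respectively. Then
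\[
\varphi^\star-\varphi^\xi\prec\ell^{-1/2}\delta^2,
\]
and Lemma~\ref{lem:apriori}(a) and (b) hold for the second array.
\end{lemma}

\begin{proof}
Let $\G$ belong to $(\xi_tx_t)$. Put $z_1=\xi/\sqrt d\in\R^n$ and $z_2=\sqrt\ell\,\bar x\in\R^d$. Both have dual norm $\prec1$, by \eqref{eq:N} and the regularity of $\sqrt n\,\bar x$. Centering adds
\[
\mathcal E=-\ell^{-1/2}(z_1z_2^\top+z_2z_1^\top)
\]
to $\G^{-1}$. The final statement of Lemma~\ref{lem:apriori} therefore applies.

We claim that $z_i^\top\G\iota\prec\delta$ for $i=1,2$. Both quantities change sign when $\xi$ is replaced by $-\xi$, so their conditional means given the $x_t$ vanish. The derivative bounds in Lemma~\ref{lem:local} remain true for $z=\iota\pm z_i$. Indeed, the only step that used a deterministic $z$ was $\hat h^\top\G^0z\prec d^{-1/2}$. The summands of $z_i$ with $|s-t|>5m$ are, jointly with $\G^0$, independent of $h$, and the remaining summands have total dual norm $\prec n^{-1/2}$. So this step remains valid.

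Setting $\xi_t=0$ thus changes $z_i^\top\G\iota$ by $O_\prec(r_td^{-1/2}+r_t^2)$, where $r_t$ is summed over $z=\iota\pm z_i$. The change of $z_1$ itself contributes $\xi_t\tilde q_t/\sqrt d$, which obeys the same bound. The claim follows from (T2), applied to the multipliers.

With $y=\G\iota$ and $\G^\star$ belonging to the centered array, we conclude that
\[
\varphi^\star-\varphi^\xi=-y^\top\mathcal Ey+y^\top\mathcal E\G^\star\mathcal Ey\prec\ell^{-1/2}\delta^2+\ell^{-1}\delta^2 .\qedhere
\]
\end{proof}

\subsection{Proofs of the main results}

We first reduce the model to admissible arrays. By affine invariance, we may assume $\Omega=I$. Assumption E and the martingale decomposition of $X_t$ show that $X_t$ is regular and that $\|\Gamma(k)\|\le C\rho^{|k|}$ for some $\rho<1$. For unit vectors $a$ and every $K$,
\[
1=a^\top\Omega a\le(2K+1)\,a^\top\Gamma(0)a+C\rho^K,
\]
so $\Gamma(0)\ge cI$.

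Put $X_t^{(m)}=\E[X_t\mid\zeta_{t-m+1},\dots,\zeta_t]$. Then $|X_t-X_t^{(m)}|\prec n^{-C}$ for every $C$. Since $\sigma$ has bounded variation, both arrays
\begin{equation}\label{eq:arrays}
\big(\sigma_tX_t^{(m)}\big)_{t\le n}\qquad\text{and}\qquad\big(\xi_t\,\sigma_t\,\Gamma(0)^{-1/2}X_t^{(m)}\big)_{t\le n}
\end{equation}
are admissible, \emph{with the same function $\sigma$}. The factor $\Gamma(0)^{-1/2}$ has no effect on $T_n^\star$. This is the point at which self-normalization repairs the wild bootstrap.

Replacing $X_t$ by $X_t^{(m)}$ changes $\G$ by $O_\prec(n^{-C})$ and preserves Lemma~\ref{lem:apriori}(a) and (b). We therefore make this replacement freely.

\begin{proof}[Proof of Theorem~\ref{thm:null}]
Put $\kappa=\frac15\min(\frac16,\frac{3\gamma}2)$, so that $\omega\le2n^{-5\kappa}$, and let $\lambda=n^\kappa\sqrt d$. Choose a smooth $f$ with $1_{[0,\infty)}\le f\le1_{[-1,\infty)}$.

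Let $\varphi$ belong to an admissible array, and let $\hat\varphi$ be any variable with $\hat\varphi-\varphi\prec\omega/\sqrt d$. Then $|\hat\varphi-\varphi|\le1/\lambda$ w.o.p. By Proposition~\ref{prop:compare} and Lemma~\ref{lem:anti}, uniformly in $y$,
\begin{align*}
\Pb(\hat\varphi\ge y)&\le\E f\big(\lambda(\varphi-y)+1\big)+O(n^{-1})\\
&\le\Pb(\varphi^\circ\ge y-2/\lambda)+O_\prec(n^{-\kappa})\\
&\le\Pb(\varphi^\circ\ge y)+O_\prec(n^{-\kappa/2}).
\end{align*}
The lower bound is analogous. By \eqref{eq:phi} and Lemma~\ref{lem:apriori}(b), we may take $\hat\varphi=(1+T_n/d^2)^{-1}$ with the first array in \eqref{eq:arrays}. We may also take $\hat\varphi=(1+T_n^\circ/d^2)^{-1}$ with the array $x^\circ$. The theorem follows with $c=\kappa/3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tab}]
We may assume $\sigma\equiv1$. The vectors $\Lambda_j=\X o_j$ of the Gaussian array are i.i.d.\ $\mathsf N(0,I)$; extend them to an infinite i.i.d.\ sequence. Then $T_n^\circ=\Lambda_0^\top V^{-1}\Lambda_0$. By the Karhunen--Lo\`eve expansion, we may realize $\mathcal U_d$ as $\Lambda_0^\top V_\infty^{-1}\Lambda_0$, where
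\[
V=\sum_{j=1}^{n-1}\frac{\Lambda_j\Lambda_j^\top}{4n^2\sin^2(\pi j/2n)},\qquad V_\infty=\sum_{j\ge1}\frac{\Lambda_j\Lambda_j^\top}{\pi^2j^2}.
\]
For $j<n$, the coefficients differ by $O(n^{-2})$. A sum of $k\ge d$ matrices $\Lambda_j\Lambda_j^\top$ has norm $O(k)$ in every $L^p$. Splitting the range $j\ge n$ dyadically gives $\|V-V_\infty\|\prec n^{-1}$.

Since $\|V^{-1}\|=d\|M^{-1}\|\prec d$, we obtain $\mathcal U_d/T_n^\circ-1\prec\ell^{-1}\le\omega/\sqrt d$. The preceding proof thus applies to $\hat\varphi=(1+\mathcal U_d/d^2)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boot}]
The bootstrap sample does not depend on $\mu$. Evaluate $F=f(\lambda(\varphi-y))$, with $f$ and $\lambda$ as above, at the second array in \eqref{eq:arrays}. Let $g=\E^\star F$. Proposition~\ref{prop:compare} gives $\E g-\E F(x^\circ)\prec n^{-\kappa}$.

Let $g_j$ be defined like $g$, but with the columns that depend on the innovation $\zeta_j$ set to zero. Expand $F$ around this reduced array. The linear term has $\E^\star$-mean zero, because the multipliers of the deleted columns are centered and do not occur in the reduced array. By \eqref{eq:der}, the remainder is $\prec n^{2\kappa}\omega r_t$ with $t=\max(j,1)$. Hence (T2) and \eqref{eq:r} give
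\[
\Var g\le C\sum_j\E(g-g_j)^2\prec n^{4\kappa}\omega^2 .
\]
Thus $g-\E F(x^\circ)\to0$ in probability, for every deterministic sequence $y=y_n$.

By Lemma~\ref{lem:center}, $(1+T_n^\star/d^2)^{-1}-\varphi^\xi\prec\omega/\sqrt d$. The inequalities in the proof of Theorem~\ref{thm:null} can now be repeated under $\Pb^\star$. They show that
\[
\Pb^\star(T_n^\star\le x_n)-\Pb(T_n^\circ\le x_n)\xrightarrow{\ \Pb\ }0
\]
for every deterministic sequence $x_n$. Applying this to a finite grid of quantiles of the continuous law of $T_n^\circ$ and using monotonicity gives uniform convergence.

For each small $\eps>0$, with probability tending to one, $c_\alpha^\star$ then lies between the $(1-\alpha-\eps)$- and $(1-\alpha+\eps)$-quantiles of $T_n^\circ$. The statement on the level follows from Theorem~\ref{thm:null}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
Let $w$, $\tau$, $u$ and $R$ be computed from the errors $\sigma_tX_t$, and put $\nu=\sqrt\ell\,\mu$. Then $|\nu|^2\ge n^\beta d^{-1/2}$. Since $V_n$ does not depend on $\mu$, \eqref{eq:phi} gives
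\[
T_n/d^2\ge(w+\nu)^\top R_0(w+\nu)\ge\tau+2(1+\tau)\nu^\top u+\nu^\top R\nu .
\]
Under Assumption D, $\delta^2\le4d^{-1/2}$. By Proposition~\ref{prop:iso}, the middle term is therefore $\prec\delta|\nu|\le2n^{-\beta/2}|\nu|^2$.

Fix $\eps>0$. If $d\ge n^\eps$, the same proposition gives $\nu^\top R\nu\ge\varsigma|\nu|^2/2$ w.o.p. If $d<n^\eps$, Lemma~\ref{lem:apriori}(b) gives $\nu^\top R\nu\ge n^{-3\eps}|\nu|^2$ w.o.p. Taking $\eps$ small, we obtain
\[
T_n/d^2\ge\tau+n^{\beta/2}d^{-1/2}\qquad\text{w.o.p.}
\]

Put $\tau_0=1/\E\varphi^\circ-1$. By Lemmas~\ref{lem:anti} and~\ref{lem:apriori}(b),
\[
T_n^\circ/d^2=\tau_0+o_{\Pb}(n^{\beta/4}d^{-1/2}).
\]
Theorem~\ref{thm:null} transfers this relation to $\tau$, and Theorem~\ref{thm:boot} transfers it to $c_\alpha^\star/d^2$. Hence $\Pb(T_n>c_\alpha^\star)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $\vartheta\in[-2,\frac29]$, consider the Gaussian array $aZ_t+bZ_{t-1}$ with $a+b=1$ and $ab=\vartheta$. It is admissible with $\sigma\equiv1$. Its rows are independent with covariance $I-\vartheta\Delta_0$, where
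\[
\Delta_0=\Delta+e_1e_1^\top+e_ne_n^\top .
\]
Up to a scalar factor, $\vartheta=\frac29$ gives $Y^+$ and $\vartheta=-2$ gives $Y^-$. Gaussian integration by parts, with the Hessian from \eqref{eq:hess}, yields
\[
\frac{d}{d\vartheta}\E\varphi=-\frac1d\,\E\Big[|u|^2\tr(G\Delta_0)+2q^\top\Delta_0Q^\top u-q^\top\Delta_0q\,\tr R\Big].
\]
In the present range, $\delta\le2\ell^{-1/2}\le2n^{-\gamma/2}$. Lemma~\ref{lem:apriori} and Proposition~\ref{prop:iso} show that the last two terms contribute
\[
O_\prec\big((d\ell)^{-1}+\ell^{-2}+\delta^2\ell^{-1}\big)=O_\prec(\ell^{-2}).
\]
For the first term, $\tr(GA)=n-\tr(RWA^{-1}W^\top)\ge n-d$ and $G\ge0$. Hence
\[
\tr(G\Delta_0)\ge\frac{n-d-1}{\ell^2}\ge\frac d{2\ell}.
\]
By \eqref{eq:phi} and Proposition~\ref{prop:iso},
\[
|u|\,|w|\ge1-\varphi=\frac\varsigma{1+\varsigma}+O_\prec(\delta),
\]
so $|u|^{-1}\prec1$. It follows that, for every $\eps>0$ and large $n$,
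\[
g_n:=\E\varphi^--\E\varphi^+\ge n^{-\eps}\ell^{-1}.
\]

As in Lemma~\ref{lem:anti}, the Poincar\'e inequality gives $\Var\varphi^\pm\prec d^{-1}$. Since $d\ge n^{2/3+\gamma}$, we have $d^{-1/2}\le n^{-3\gamma/2}\ell^{-1}$. Therefore
\begin{equation}\label{eq:sep}
(1+T_n^\pm/d^2)^{-1}=\E\varphi^\pm+o_{\Pb}(g_n),
\end{equation}
which proves the first assertion.

The sequence $((-1)^tY_t^+)$ has the same law as $(Y_t^-)$. As the multipliers are symmetric, the arrays $(\xi_tY_t^+)$ and $(\xi_tY_t^-)$ have the same law. By Lemma~\ref{lem:center}, centering changes $\varphi$ only by $O_\prec(\ell^{-3/2})=o_{\Pb}(g_n)$. So the two versions of $(1+T_n^\star/d^2)^{-1}$ agree in law up to $o_{\Pb}(g_n)$.

If the bootstrap were consistent for both processes, the unconditional laws of these two variables would satisfy \eqref{eq:sep} with the respective signs. They would then concentrate around points at distance $g_n$ from each other, which is a contradiction.
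\end{proof}

\end{document}
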